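\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Particle approximations of the supercooled Stefan problem: A short proof of Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian particles which start from a Poisson point process on the half line and are absorbed by a barrier that advances a fixed distance at each absorption. Blore, Flynn and Hambly proved that, under weak feedback, the barrier follows the free boundary of the supercooled Stefan problem and has Gaussian fluctuations. We give a short, self-contained proof under the same hypothesis. By trapping the barrier between members of a finite family of deterministic curves, we show that its fluctuation is asymptotically a fixed linear transform of one compensated Poisson process. The argument needs no tightness estimate for the interacting system, no analysis of its jumps and no PDE theory.
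\end{abstract}

\section{Introduction}

This paper concerns the following model of a growing aggregate. Fix $a>0$. Independent standard Brownian motions start from the points of a unit intensity Poisson process on $(0,\infty)$, and a barrier $\xi$ starts from $0$. Whenever a particle is at or below the barrier, that particle is absorbed and the barrier rises by $a$. A rise may overtake other particles, which are then absorbed at the same instant and raise the barrier in turn. Thus $\xi_t/a$ is the number of particles absorbed by time $t$.

The model was studied by Malyshev and Zamyatin \cite{MZ}. For $a<1$, Blore, Flynn and Hambly \cite{BFH} proved that $\xi_t$ grows like an explicit multiple of $\sqrt t$, with Gaussian fluctuations of order $t^{1/4}$. They deduced this from a tail bound and a functional central limit theorem for general initial densities. We reprove these results, with a much shorter argument for the central limit theorem.

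\subsection{The supercooled Stefan problem}

Let $g\ge0$ be a bounded Borel function on $(0,\infty)$, and let $B$ be a standard Brownian motion. In the probabilistic form of the supercooled Stefan problem with initial data $g$, the free boundary $\Lambda$ is a solution to
\begin{equation}\label{mv}
\Lambda_t=\int_0^\infty\PP(\tau^x\le t)g(x)\dd x,\qquad
\tau^x=\inf\{t\ge0:x+B_t\le\Lambda_t\}.
\end{equation}
For $g\equiv a\in(0,1)$ it is the classical similarity solution $\Lambda_t=K_a\sqrt t$. With $\Phi$ the standard normal distribution function, $K_a>0$ is determined by
\begin{equation}\label{Ka}
a=K_a\sqrt{2\pi}\,(1-\Phi(K_a))e^{K_a^2/2}.
\end{equation}
We derive this directly from \eqref{mv} in Proposition \ref{boundary}.

\subsection{Rescaled particle systems}

For real $N>0$, let $W^{i,N}$ be independent Brownian motions started from the points of a Poisson process of intensity $Ng$. We absorb them one at a time. Put $\sigma_0=0$. For $k\ge1$, let $\sigma_k$ be the first time $t\ge\sigma_{k-1}$ at which a particle not yet absorbed is at or below $(k-1)/N$, and absorb the one with the smallest label among such particles. This is well defined, since almost surely only finitely many particles go below a given level in a bounded time interval. The barrier is
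\[
\Lambda^N_t=\frac1N\,\#\{k\ge1:\sigma_k\le t\}.
\]
A priori it takes values in $[0,\infty]$, and Theorem \ref{tail} shows that it is finite. Its jump at time $t$ is $k/N$, where $k$ is the least integer for which $[\Lambda^N_{t-},\Lambda^N_{t-}+k/N]$ contains at most $k$ of the particles not absorbed before $t$. This is the jump rule of \cite{BFH}.

When $g\equiv a$, Brownian scaling gives
\begin{equation}\label{scaling}
\big(\xi_{st}/\sqrt t\,\big)_{s\ge0}\overset{d}{=}\big(\Lambda^N_s\big)_{s\ge0}
\qquad\text{for } N=\sqrt t/a.
\end{equation}

\subsection{Weak feedback and notation}

Our only assumption is the weak feedback condition used in \cite{BFH}:
\begin{itemize}
\item[(W)] $q:=\|g\|_\infty<1$.
\end{itemize}
We write $\kappa=1-q$ and ignore the trivial case $q=0$. We take a version of $g$ on $[0,\infty)$ with $0\le g\le q$ everywhere.

Fix $T\ge0$. Let $C$ and $D$ be the spaces of continuous and of c\`adl\`ag functions on $[0,T]$, with the supremum norm $\|\cdot\|$. Their subspaces of functions vanishing at $0$ are $C_0$ and $D_0$. We write $X^N\Rightarrow X$ for convergence in distribution under the uniform topology. This means that $\EE F(X^N)\to\EE F(X)$ for every bounded, norm continuous $F$ on $D$ which is measurable for the coordinate $\sigma$-field. All our limits are continuous, so it is equivalent to convergence in distribution under the Skorokhod topology \cite{Bil}.

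\subsection{Main results}

For every $g$ satisfying (W), we prove a tail bound for
\[
c^N:=\sqrt N(\Lambda^N-\Lambda)
\]
in Theorem \ref{tail}, and a functional central limit theorem in Theorem \ref{clt}. These contain Theorems 3.1 and 4.1 of \cite{BFH}. For $g\equiv a$ they yield the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{BFH}}]\label{main}
Let $0<a<1$ and $T\ge0$. For $t>0$ and $0<x\le t^{1/4}$,
\begin{equation}\label{maintail}
\PP\Big(\sup_{s\le T}\big|\xi_{st}/\sqrt t-K_a\sqrt s\big|>xt^{-1/4}\Big)
\le2\exp\Big(-\frac{(1-a)^2x^2}{2a(K_a\sqrt T+1)}\Big).
\end{equation}
In particular, $\xi_{st}/\sqrt t\to K_a\sqrt s$ in probability as $t\to\infty$, locally uniformly in $s$.

Moreover, $t^{1/4}(\xi_{st}/\sqrt t-K_a\sqrt s)_{s\le T}$ has a limit in distribution under the uniform topology. The limit is a continuous centred Gaussian process with covariance $a\mathbb K(s,l)$, where $(\mathbb K,\mathbb L)$ is the unique bounded measurable solution on $[0,T]^2$ to
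\begin{equation}\label{cov}
\begin{aligned}
\mathbb K(s,l)&=a\int_0^s\mathbb K(z,l)f_{\tau_s}(z)\dd z+\mathbb L(l,s),\\
\mathbb L(s,l)&=a\int_0^s\mathbb L(z,l)f_{\tau_s}(z)\dd z+K_a\sqrt{s\wedge l}.
\end{aligned}
\end{equation}
Here $f_{\tau_s}$ is the density of the maximiser of $z\mapsto W_z+K_a\sqrt z$ on $[0,s]$, and $W$ is a standard Brownian motion.
\end{theorem}

\begin{remark}
The covariance is printed in \cite{BFH} as $\mathbb K$ rather than $a\mathbb K$. The function $\mathbb K$ is the covariance of the limit of $c^N$. The normalisation in Theorem \ref{main} is $t^{1/4}=\sqrt{aN}$ by \eqref{scaling}, so the factor $a$ is needed. This correction does not affect the theorem for general $g$.
\end{remark}

\subsection{Related literature and outline}

Dembo and Tsai \cite{DT} introduced a comparison principle for a lattice version of the model, and found its scaling limits at subcritical and critical densities. Scaling limits for the Brownian model appear in \cite{BFH0}, and rates of convergence in the presence of blow-ups are studied in \cite{stab}. The only earlier proof of the central limit theorem that we know is that of \cite{BFH}. It rebuilds the barrier from a Poisson random measure, using the conditional law of the surviving particles. It then controls the cascades of absorptions, and proves tightness of $c^N$ by restarting the system. Both of these steps use density estimates for classical solutions to the Stefan problem.

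We replace all of this by one observation: the comparison principle which gives the tail bound also gives the fluctuations. In \cite{BFH} it is applied to the curves $\Lambda\pm y/\sqrt N$. We apply it to $\Lambda+(h\pm\epsilon)/\sqrt N$, with $h$ ranging over a finite set of continuous functions. Particles hit a deterministic curve independently, and all of these curves see asymptotically the same Poisson noise. That noise selects a pair of curves which encloses the barrier. The little regularity that we need for $\Lambda$ follows from Brownian scaling.

Several ingredients are borrowed, and we prove them again for completeness. The operator $\Gamma$ below originates in \cite{DIRT}, and its contraction property is the argument of Ledger and S{\o}jmark \cite{LS}. Lemma \ref{comparison} is a version of \cite[Proposition 2.1]{DT} and \cite[Lemma 2.1]{BFH}. The proof of the tail bound is that of \cite[Section 3]{BFH}. The formula for the derivative of $\Gamma$ at a fixed time is \cite[Lemma 4.8]{BFH}, to which we add uniformity in time. We identify $K_a$ through a special case of the transform identity in \cite{BH}. Linearising an empirical equation about its deterministic solution is the usual method for Z-estimators \cite[Section 3.3]{VW}, and it underlies Tanaka's approach to mean-field fluctuations, described in \cite{CDFM}. Our use of monotonicity is an infinite-dimensional analogue of Huber's argument for monotone estimating equations \cite{Hub}. Obtaining time regularity by comparing a solution with its rescalings is in the spirit of \cite{BC}.

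Section \ref{barriers} contains the comparison principle, Section \ref{bounds} the tail bound and Section \ref{fclt} the central limit theorem. The appendix proves two properties of $\Lambda$. We quote only textbook facts about Brownian motion, Poisson processes and weak convergence. The separate theorems of \cite{BFH} on diffusion limited aggregation and on the empirical measure are not treated here.

\section{Deterministic barriers}\label{barriers}

For $f\in C$, let $N\Gamma_N(f)_t$ be the number of particles, absorbed or not, for which $W^{i,N}_s\le f_s$ at some time $s\le t$. Set
\[
\Gamma(f)=\EE\,\Gamma_N(f),\qquad Z_N(f)=\sqrt N\big(\Gamma_N(f)-\Gamma(f)\big).
\]
Write each particle path as $x-w$, where $x$ is its starting point. The pairs $(x,w)$ form a Poisson process of intensity $N\mu$, where $\mu$ is the product of $g(x)\dd x$ and Wiener measure. The variable $N\Gamma_N(f)_t$ counts the pairs in
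\[
H_t(f)=\Big\{(x,w):x\le\max_{s\le t}(w_s+f_s)\Big\}.
\]
Put $G(x)=\int_0^{x\vee0}g(y)\dd y$, and let $W$ be a standard Brownian motion. Then
\begin{equation}\label{Gamma}
\Gamma(f)_t=\mu(H_t(f))=\EE\,G\Big(\max_{s\le t}(W_s+f_s)\Big).
\end{equation}
For fixed $w$, the sets $H_t(f)$ and $H_t(\tilde f)$ differ by an interval of length at most $\sup_{s\le t}|f_s-\tilde f_s|$. Hence
\begin{equation}\label{contraction}
|\Gamma(f)_t-\Gamma(\tilde f)_t|\le\mu\big(H_t(f)\triangle H_t(\tilde f)\big)\le q\sup_{s\le t}|f_s-\tilde f_s|.
\end{equation}

By \eqref{Gamma}, $\Gamma(f)$ is continuous and non-decreasing, and $\Gamma$ maps $C_0$ into itself. By \eqref{contraction}, it has a unique fixed point $\Lambda$, which lies in $C_0$. These fixed points are consistent as $T$ varies, and they give a continuous non-decreasing solution to \eqref{mv} on $[0,\infty)$. With suprema in place of maxima, the same bound shows that there is no other c\`adl\`ag solution.

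The sets $H_t(f)$ increase with $t$, so $N\Gamma_N(f)$ has independent Poisson increments. Therefore, if $\Pi$ is a unit rate Poisson process,
\begin{equation}\label{poisson}
\big(Z_N(f)_t\big)_{t\le T}\overset d=\big(\beta^N(\Gamma(f)_t)\big)_{t\le T},
\qquad\text{where }\beta^N(v)=\frac{\Pi(Nv)-Nv}{\sqrt N}.
\end{equation}

The next two statements are pathwise. Inequalities between functions are required to hold at every point of $[0,T]$.

\begin{lemma}\label{comparison}
Let $f\in C$.
\begin{enumerate}
\item[(i)] If $\Gamma_N(f)\le f$, then $\Lambda^N\le f$.
\item[(ii)] If $\Gamma_N(f)>f$ and $f_0<0$, then $\Lambda^N>f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We claim that, whenever $\sigma_k\le T$, the $k$th absorbed particle is at or below $f_{\sigma_k}$ at time $\sigma_k$. If this holds for the first $k-1$ absorbed particles, then $f_{\sigma_k}\ge\Gamma_N(f)_{\sigma_k}\ge(k-1)/N$, so it holds for the $k$th. The claim follows by induction, and it gives $\Lambda^N\le\Gamma_N(f)\le f$.

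(ii) Suppose not, and let $t=\inf\{s\le T:\Lambda^N_s\le f_s\}$. Since $\Lambda^N$ is non-decreasing and $f$ is continuous, $\Lambda^N_t\le f_t$. This forces $t>0$, and letting $s\uparrow t$ gives $\Lambda^N_t=f_t$. Thus $f\le\Lambda^N<\infty$ on $[0,t]$. By construction, a particle which is at or below $\Lambda^N_s$ at a time $s\le t$ has been absorbed by time $s$. Hence $\Gamma_N(f)_t\le\Lambda^N_t=f_t$, a contradiction.
\end{proof}

Both the tail bound and the central limit theorem come from the following consequence.

\begin{corollary}\label{trap}
For $f\in C_0$ and $y>0$, put
\[
r^\pm=\sqrt N\big(\Gamma(f)-f\big)+Z_N\big(f\pm y/\sqrt N\big).
\]
If $r^+<\kappa y$ and $r^->-\kappa y$, then $\sqrt N\|\Lambda^N-f\|\le y$.
\end{corollary}

\begin{proof}
Let $f^\pm=f\pm y/\sqrt N$. Then
\[
\sqrt N\big(\Gamma_N(f^\pm)-f^\pm\big)=r^\pm+\sqrt N\big(\Gamma(f^\pm)-\Gamma(f)\big)\mp y.
\]
By \eqref{contraction}, the middle term is at most $qy=y-\kappa y$ in absolute value. So $\Gamma_N(f^+)<f^+$ and $\Gamma_N(f^-)>f^-$. As $f^-_0<0$, Lemma \ref{comparison} gives $f^-<\Lambda^N\le f^+$.
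\end{proof}

\section{Quantitative bounds}\label{bounds}

Applying Corollary \ref{trap} to $\Lambda$ itself gives the tail bound.

\begin{theorem}\label{tail}
For all $N>0$ and $y>0$,
\[
\PP\big(\|c^N\|\ge y\big)\le2\exp\Big(-\frac{\kappa^2y^2}{2(\Lambda_T+y/\sqrt N)}\Big).
\]
\end{theorem}

\begin{corollary}
The bound \eqref{maintail} and the law of large numbers in Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
Take $g\equiv a$, $N=\sqrt t/a$ and $y=x/\sqrt a$, and use \eqref{scaling}. We have $\Lambda_s=K_a\sqrt s$ by Proposition \ref{boundary}, and $y/\sqrt N=xt^{-1/4}\le1$. This gives \eqref{maintail}. The choice $x=t^{1/8}$ gives the convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
For $m>0$ and $0<\theta<1$,
\[
\log\EE\,e^{\pm\theta(\Pi(m)-m)}=m(e^{\pm\theta}-1\mp\theta)\le\frac{m\theta^2}{2(1-\theta)}.
\]
For $b>0$, Doob's maximal inequality with $\theta=b/(m+b)$ therefore gives, for either sign,
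\begin{equation}\label{doob}
\PP\Big(\sup_{v\le m}\pm(\Pi(v)-v)\ge b\Big)\le\exp\Big(-\frac{b^2}{2(m+b)}\Big).
\end{equation}
Take $f=\Lambda$ in Corollary \ref{trap}, so that $r^\pm=Z_N(\Lambda\pm y/\sqrt N)$. By \eqref{contraction},
\[
N\Gamma\big(\Lambda\pm y/\sqrt N\big)_T\le m:=N\Lambda_T+qy\sqrt N.
\]
By \eqref{poisson}, each of the two conditions of the corollary fails with probability at most the right side of \eqref{doob}, with $b=\kappa y\sqrt N$. Since $m+b=N(\Lambda_T+y/\sqrt N)$, we obtain the stated bound for $\PP(\|c^N\|>y)$. The bound is continuous in $y$, so it also holds for $\PP(\|c^N\|\ge y)$.
\end{proof}

\section{Functional central limit theorem}\label{fclt}

To describe the limit, let $Y=W+\Lambda$ and $S_t=\max_{s\le t}Y_s$, and let $\tau_t$ be the first maximiser of $Y$ on $[0,t]$. We show in Lemma \ref{argmax} that $\tau_t$ has a density $f_{\tau_t}$ when $t>0$. For $h\in D_0$, define
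\begin{equation}\label{A}
(Ah)_t=\EE\big(g(S_t)h_{\tau_t}\big)=\int_0^th_s\,\EE\big(g(W_s+\Lambda_s)\mid\tau_t=s\big)f_{\tau_t}(s)\dd s.
\end{equation}
Clearly $\|Ah\|\le q\|h\|$. We show in Lemma \ref{derivative} that $A$ maps $D_0$ into $C_0$, and that on $C_0$ it is the directional derivative of $\Gamma$ at $\Lambda$. Consequently
\[
R:=(I-A)^{-1}=\sum_{n\ge0}A^n
\]
is a linear operator on $D_0$ which preserves $C_0$ and has norm at most $1/\kappa$. It is measurable for the coordinate $\sigma$-field, because $(Ah)_t$ is the integral of $h$ against a finite measure. Finally, let
\[
M^N=Z_N(\Lambda),\qquad M_t=B_{\Lambda_t},
\]
where $B$ is a standard Brownian motion. Note that $M^N\in D_0$ and $M\in C_0$.

\begin{theorem}\label{clt}
As $N\to\infty$,
\begin{equation}\label{linear}
\|c^N-RM^N\|\to0\quad\text{in probability},
\end{equation}
and $c^N\Rightarrow c:=RM$. The process $c$ is continuous, centred and Gaussian, with $c_0=0$. It is the unique bounded measurable solution to $c=Ac+M$, that is, to the Volterra equation
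\begin{equation}\label{volterra}
c_t=\int_0^tc_s\,\EE\big(g(W_s+\Lambda_s)\mid\tau_t=s\big)f_{\tau_t}(s)\dd s+M_t,\qquad t\le T.
\end{equation}
\end{theorem}

The rest of Theorem \ref{main} is a special case.

\begin{corollary}
For $g\equiv a$, we have $t^{1/4}(\xi_{st}/\sqrt t-K_a\sqrt s)_{s\le T}\Rightarrow\sqrt a\,c$. The system \eqref{cov} has a unique bounded measurable solution, and $\mathbb K$ is the covariance of $c$.
\end{corollary}

\begin{proof}
By \eqref{scaling} and Proposition \ref{boundary}, the process has the law of $\sqrt a\,c^N$ with $N=\sqrt t/a$. This gives the convergence. Set $\mathbb K(s,l)=\EE(c_sc_l)$ and $\mathbb L(s,l)=\EE(c_sM_l)$. These are bounded, since $\|c\|\le\|M\|/\kappa$ and $\|M\|$ is square integrable. Equation \eqref{volterra} now reads
\[
c_s=a\int_0^sc_zf_{\tau_s}(z)\dd z+M_s.
\]
Multiply by $c_l$ or by $M_l$ and take expectations. As $\EE(M_sM_l)=K_a\sqrt{s\wedge l}$, we obtain \eqref{cov}. The integral operator in \eqref{cov} has norm at most $a<1$ on bounded functions. Hence the second equation determines $\mathbb L$, and the first then determines $\mathbb K$.
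\end{proof}

To prove Theorem \ref{clt}, we find the limits of the two terms of $r^\pm$ in Corollary \ref{trap} when $f=\Lambda+h/\sqrt N$ for a fixed function $h$.

\subsection{The derivative of $\Gamma$}

\begin{lemma}\label{argmax}
For each $t>0$, the maximiser of $Y$ on $[0,t]$ is almost surely unique, and the laws of $\tau_t$ and $S_t$ are absolutely continuous.
\end{lemma}

\begin{proof}
Let $0<\delta<t$. Brownian motion on $[\delta,t]$ has an almost surely unique maximiser, which follows an arcsine law, and its maximum has a density. By Proposition \ref{boundary}, $\Lambda$ agrees on $[\delta,t]$ with a Lipschitz function on $[0,t]$ that vanishes at $0$. By the Cameron--Martin theorem, the restrictions of $Y$ and $W$ to $[\delta,t]$ have equivalent laws. So the three assertions hold for the maximum of $Y$ over $[\delta,t]$.

Since $\Lambda\ge0$, almost surely $S_t>0=Y_0$. Thus almost surely there is an $n$ for which all maximisers of $Y$ on $[0,t]$ lie in $[1/n,t]$. The lemma follows by taking a countable union of null events.
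\end{proof}

\begin{lemma}\label{derivative}
The operator $A$ maps $D_0$ into $C_0$. For each $h\in C_0$,
\[
\lim_{\epsilon\to0}\Big\|\frac{\Gamma(\Lambda+\epsilon h)-\Gamma(\Lambda)}{\epsilon}-Ah\Big\|=0.
\]
\end{lemma}

\begin{proof}
Replacing $h$ by $-h$ deals with negative $\epsilon$. So let $\epsilon_n\downarrow0$, let $t_n\to t$ in $[0,T]$, and put
\[
Q_n=\epsilon_n^{-1}\big(\Gamma(\Lambda+\epsilon_nh)_{t_n}-\Gamma(\Lambda)_{t_n}\big).
\]
By compactness of $[0,T]$, it suffices to show that $(Ah)_{t_n}\to(Ah)_t$ for $h\in D_0$, and that $Q_n\to(Ah)_t$ for $h\in C_0$. If $t=0$, then both $|(Ah)_{t_n}|$ and $|Q_n|$ are at most $q\sup_{s\le t_n}|h_s|$, which tends to $0=(Ah)_0$.

Let $t>0$. By Lemma \ref{argmax}, almost surely $\tau_t<t$ and $\tau_t$ is the only maximiser of $Y$ on $[0,t]$. Then $Y_t<S_t$, so $\tau_t$ is also the only maximiser on $[0,t']$ for some random $t'>t$. Therefore $(S_{t_n},\tau_{t_n})=(S_t,\tau_t)$ for all large $n$. Bounded convergence gives $(Ah)_{t_n}\to(Ah)_t$.

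Now let $h\in C_0$. Let $m_n$ be the maximum of $Y+\epsilon_nh$ on $[0,t_n]$, attained at $s_n$ say. For large $n$,
\[
S_t+\epsilon_nh_{\tau_t}\le m_n=Y_{s_n}+\epsilon_nh_{s_n}\le S_t+\epsilon_nh_{s_n}.
\]
This shows that $Y_{s_n}\to S_t$, so $s_n\to\tau_t$ by uniqueness of the maximiser. The same inequalities then give $(m_n-S_t)/\epsilon_n\to h_{\tau_t}$. Since $G'=g$ Lebesgue almost everywhere and $S_t$ has a density, almost surely
\[
\frac{G(m_n)-G(S_{t_n})}{\epsilon_n}\to g(S_t)h_{\tau_t}.
\]
The left side is bounded by $q\|h\|$ in absolute value, and its expectation is $Q_n$ by \eqref{Gamma}. Hence $Q_n\to(Ah)_t$.
\end{proof}

\subsection{The noise at nearby barriers}

\begin{lemma}\label{noise}
We have $M^N\Rightarrow M$. If $f^N\in C$ are deterministic and $\|f^N-\Lambda\|\to0$, then $\|Z_N(f^N)-M^N\|\to0$ in probability.
\end{lemma}

\begin{proof}
By Donsker's theorem for the Poisson process, $\beta^N\Rightarrow B$ on every bounded interval \cite{Bil}. By \eqref{contraction}, the deterministic time changes $\Gamma(f^N)$ converge uniformly to $\Lambda$. As $B$ is continuous, \eqref{poisson} gives $Z_N(f^N)\Rightarrow M$. The case $f^N=\Lambda$ gives $M^N\Rightarrow M$.

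Let $\Delta^N=Z_N(f^N)-M^N$. For each $t$, the variable $\sqrt N\Delta^N_t$ is the difference of the centred Poisson counts of the disjoint sets $H_t(f^N)\setminus H_t(\Lambda)$ and $H_t(\Lambda)\setminus H_t(f^N)$. By \eqref{contraction},
\[
\EE\big((\Delta^N_t)^2\big)=\mu\big(H_t(f^N)\triangle H_t(\Lambda)\big)\le q\|f^N-\Lambda\|\to0.
\]
For $\delta>0$, write $\omega_\delta(z)=\sup_{|s-t|\le\delta}|z_s-z_t|$. Then
\[
\|\Delta^N\|\le\max_{0\le j\le T/\delta}|\Delta^N_{j\delta}|+\omega_\delta\big(Z_N(f^N)\big)+\omega_\delta(M^N).
\]
The first term tends to $0$ in probability, and each of the others converges in distribution to $\omega_\delta(M)$. So for $\eta>0$,
\[
\limsup_{N\to\infty}\PP\big(\|\Delta^N\|>3\eta\big)\le2\,\PP\big(\omega_\delta(M)\ge\eta\big).
\]
The right side tends to $0$ as $\delta\downarrow0$, because $M$ is continuous.
\end{proof}

\subsection{Trapping the barrier}

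\begin{proof}[Proof of Theorem \ref{clt}]
Fix $\epsilon>0$ and a deterministic $u\in C_0$, and put $h=Ru\in C_0$. Apply Corollary \ref{trap} with $f=\Lambda+h/\sqrt N$ and $y=\epsilon$. By Lemma \ref{derivative},
\[
\sqrt N\big(\Gamma(f)-f\big)\to Ah-h=-u\quad\text{uniformly}.
\]
Together with Lemma \ref{noise}, this shows that $\|r^\pm-(M^N-u)\|\to0$ in probability. Outside an event of vanishing probability, the inequality $\|M^N-u\|<\kappa\epsilon/2$ therefore implies $\|r^\pm\|<\kappa\epsilon$, and hence
\[
\|c^N-Ru\|=\sqrt N\|\Lambda^N-f\|\le\epsilon.
\]
The same inequality implies $\|Ru-RM^N\|\le\epsilon/2$, since $R$ has norm at most $1/\kappa$. We have shown that, for every $u\in C_0$,
\begin{equation}\label{local}
\PP\big(\|M^N-u\|<\kappa\epsilon/2,\ \|c^N-RM^N\|>2\epsilon\big)\to0.
\end{equation}

Let $u^1,u^2,\dots$ be dense in $C_0$. Apply \eqref{local} to each of $u^1,\dots,u^J$, and then use $M^N\Rightarrow M$:
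\begin{align*}
\limsup_{N\to\infty}\PP\big(\|c^N-RM^N\|>2\epsilon\big)
&\le\limsup_{N\to\infty}\PP\Big(\min_{j\le J}\|M^N-u^j\|\ge\kappa\epsilon/2\Big)\\
&\le\PP\Big(\min_{j\le J}\|M-u^j\|\ge\kappa\epsilon/2\Big).
\end{align*}
Since $M\in C_0$, the last probability tends to $0$ as $J\to\infty$. This proves \eqref{linear}.

Continuity of $R$ gives $RM^N\Rightarrow RM$, and so $c^N\Rightarrow c=RM$. As a bounded linear image of the centred Gaussian element $M$ of $C_0$, the process $c$ is itself a centred Gaussian element of $C_0$. It satisfies $(I-A)c=M$, which is \eqref{volterra}. The kernel in \eqref{volterra} has mass at most $q<1$, so there is no other bounded measurable solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
P.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins University Press, 1981.

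\bibitem{Bil}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BFH0}
T.~Blore, D.~G.~M. Flynn and B.~Hambly, \emph{Particle systems and the supercooled Stefan problem with non-integrable initial data}, arXiv:2507.16703, 2025.

\bibitem{BFH}
T.~Blore, D.~G.~M. Flynn and B.~Hambly, \emph{Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations}, arXiv:2611.17200, 2026.

\bibitem{BH}
T.~Blore and B.~Hambly, \emph{A transform approach to the supercooled Stefan problem}, arXiv:2609.24297, 2026.

\bibitem{CDFM}
M.~Coghi, J.-D. Deuschel, P.~Friz and M.~Maurelli, \emph{Pathwise McKean--Vlasov theory with additive noise}, arXiv:1812.11773.

\bibitem{DIRT}
F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e, \emph{Global solvability of a networked integrate-and-fire model of McKean--Vlasov type}, Ann. Appl. Probab., 25 (2015), pp.~2096--2133.

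\bibitem{DT}
A.~Dembo and L.-C. Tsai, \emph{Criticality of a randomly-driven front}, Arch. Ration. Mech. Anal., 233 (2019). arXiv:1705.10017.

\bibitem{Hub}
P.~J. Huber, \emph{Robust estimation of a location parameter}, Ann. Math. Statist., 35 (1964), pp.~73--101.

\bibitem{LS}
S.~Ledger and A.~S{\o}jmark, \emph{Uniqueness for contagious McKean--Vlasov systems in the weak feedback regime}, Bull. Lond. Math. Soc., 52 (2020). arXiv:1811.12356.

\bibitem{MZ}
V.~A. Malyshev and A.~A. Zamyatin, \emph{Accumulation on the boundary for one-dimensional stochastic particle system}, arXiv:1112.6257.

\bibitem{stab}
\emph{Quantitative stability of physical solutions to the supercooled Stefan problem with blow-ups}, preprint, arXiv:2612.35416, 2026.

\bibitem{VW}
A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}

\appendix
\section{Scaling properties of the free boundary}

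The following proposition uses only the construction of $\Lambda$ at the start of Section \ref{barriers}.

\begin{proposition}\label{boundary}
Under (W), for $0<t\le u$,
\[
0\le\Lambda_u-\Lambda_t\le\frac{2q}{\kappa}\big(\sqrt u-\sqrt t\,\big).
\]
If $g\equiv a\in(0,1)$, then \eqref{Ka} has a unique positive solution $K_a$, and $\Lambda_t=K_a\sqrt t$.
\end{proposition}

\begin{proof}
For $\lambda>0$, put $L_s=\Lambda_{\lambda^2s}$. By \eqref{Gamma} and Brownian scaling,
\begin{equation}\label{dilate}
L_s=\EE\,G\Big(\max_{r\le s}(\lambda W_r+L_r)\Big),\qquad
\Lambda_s=\EE\,G\Big(\max_{r\le s}(W_r+\Lambda_r)\Big).
\end{equation}
The function $G$ is $q$-Lipschitz, and $\EE\max_{r\le t}|W_r|\le2\sqrt t$ by Doob's $L^2$ inequality. Hence
\[
\max_{s\le t}|L_s-\Lambda_s|\le q\max_{s\le t}|L_s-\Lambda_s|+2q|\lambda-1|\sqrt t.
\]
Rearranging and taking $\lambda=\sqrt{u/t}$ proves the first assertion.

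If $g\equiv a$, then $G(\lambda x)=\lambda G(x)$. By \eqref{dilate}, $L/\lambda$ is then a fixed point of $\Gamma$, so it equals $\Lambda$. Thus $\Lambda_t=K\sqrt t$, where $K=\Lambda_1\ge\Gamma(0)_1>0$.

For $x>0$, the time $\tau^x$ in \eqref{mv} is almost surely finite, and $x+B_{\tau^x}=\Lambda_{\tau^x}$. The martingale $\exp(-x-B_t-t/2)$ is bounded by $1$ up to time $\tau^x$, so optional stopping gives
\[
e^{-x}=\EE\exp\big(-\Lambda_{\tau^x}-\tau^x/2\big).
\]
Integrate against $a\dd x$. By \eqref{mv}, the laws of $\tau^x$ integrate to the measure $\mathrm{d}\Lambda_t$. Substituting $v=K\sqrt t$, we get
\[
a=\int_0^\infty e^{-\Lambda_t-t/2}\dd\Lambda_t=\int_0^\infty e^{-v-v^2/(2K^2)}\dd v=K\sqrt{2\pi}\,(1-\Phi(K))e^{K^2/2}.
\]
The second integral is strictly increasing in $K$, so $K$ is the only positive solution to \eqref{Ka}.
\end{proof}

\end{document}
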